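\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\seg}{\mathfrak{s}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Symmetries on arbitrary wiring diagrams]{Symmetries of colored height functions on arbitrary wiring diagrams}
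\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82C22. Secondary: 60K35, 14M15, 05E14.}
\keywords{Six-vertex model, shift-invariance, Yang--Baxter basis, motivic Chern classes}

\begin{abstract}
We study the stochastic colored six-vertex model on the wiring diagram of an arbitrary permutation. We show that a relabeling of the rapidities preserves the joint distribution of a family of height functions if and only if it preserves the distribution of every pair, and we give a combinatorial criterion for this. The result extends a theorem of Galashin from $321$-avoiding permutations to all permutations. In the $321$-avoiding case we also allow repeated rapidities. The proof turns height functions into coranks of matrices and probabilities into motivic Segre classes. We conclude with a counterexample to Galashin's conditional shift-invariance conjecture.
\end{abstract}

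\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Height functions of the stochastic colored six-vertex model satisfy distributional identities that do not come from any symmetry of the lattice. A basic example is the \emph{shift-invariance} of Borodin--Gorin--Wheeler~\cite{BGW}. Galashin~\cite[Theorem~1.6]{Gal} found all such identities for skew domains in the square grid: if a permutation of the rapidities preserves the distribution of each height function in a family, then it preserves their joint distribution.

The model is defined on the wiring diagram of any permutation $w$, and skew domains account only for the $321$-avoiding ones. Galashin showed that his theorem already fails for $w=321$ \cite[Example~7.13]{Gal}. As a partial substitute for general $w$, he conjectured a conditional form of shift-invariance \cite[Conjecture~7.14]{Gal}.

In this paper we determine the symmetries for all $w$. The answer (Theorem~\ref{thm:main}) is that \emph{two-dimensional} marginals always determine the joint distribution, and that one-dimensional marginals suffice exactly for $321$-avoiding permutations. The conjecture turns out to be false (Theorem~\ref{thm:counter}).

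\subsection{The model on a wiring diagram}
Let $W$ be a set of $n$ \emph{wires}, and let $[n]:=\{1,\dots,n\}$. Each wire $c$ carries an indeterminate $z_c$, its \emph{rapidity}. A \emph{domain} $\D$ is a pair of bijections $\inn,\out:W\to[n]$, giving the heights at which the wires enter on the left and leave on the right. We write
\[
a\prec b\quad\text{if}\quad \inn(a)<\inn(b)\ \text{ and }\ \out(a)>\out(b).
\]
This is a strict partial order on $W$. We call $a$ a \emph{predecessor} of $b$, and $b$ a \emph{successor} of $a$. Draw a wiring diagram in which two wires cross once if they are comparable and do not cross otherwise. To the crossing of $a\prec b$ we attach the parameter
\[
p_{ab}:=\frac{z_b-z_a}{z_b-qz_a}.
\]

For each $i\in[n]$, a path of color $i$ enters at height $i$ and travels to the right. Suppose that two paths arrive at the crossing of $a\prec b$. They stay on their wires with probability $p_{ab}$ if the smaller color is on $a$, and with probability $qp_{ab}$ if the larger color is on $a$. Otherwise they exchange wires. Let $\pi(i)$ be the height at which color $i$ leaves the diagram. By the Yang--Baxter equation, the distribution of $\pi\in S_n$ depends only on $\D$. It is given by the coefficients of the Yang--Baxter basis element~\cite{LLT} indexed by $w=\out\circ\inn^{-1}$; see~\cite[Section~2]{Gal}.

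As in~\cite{Gal}, we treat probabilities as rational functions in $q$ and the rapidities, and $\eqd$ means equality of these functions. They are genuine probabilities when $0<q<1$ and $0<z_a<z_b$ for all $a\prec b$.

\subsection{Main result: height functions}
A \emph{cut} is a pair $C=(i,j)$ with $0\le i,j\le n$. Its \emph{height function} is
\[
\Ht(C):=\#\{c>i\mid \pi(c)\le j\}.
\]
The cut divides the wires into four classes:
\[
\begin{array}{c|cc}
 & \out(c)\le j & \out(c)>j\\ \hline
\inn(c)\le i & c\text{ is \emph{below} }C & c\text{ is \emph{rising}}\\
\inn(c)>i & c\text{ is \emph{falling}} & c\text{ is \emph{above} }C
\end{array}
\]
If there are no rising wires or no falling wires, then $\Ht(C)$ is constant. We call such cuts \emph{trivial}.

Given cuts $C_k=(i_k,j_k)$ for $k\in[m]$, let $R_k$ and $F_k$ be the sets of rising and falling wires of $C_k$. We say that $C_k$ and $C_l$ \emph{overlap} if $R_k\cap R_l\ne\emptyset$ and $F_k\cap F_l\ne\emptyset$. A wire is \emph{between} $C_k$ and $C_l$ if it is below one of them and above the other. Let $B_{kl}$ be the set of such wires.

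We will compare two domains $\D$ and $\D'$ on the same set $W$, marking everything related to $\D'$ with a prime. Since a wire is named by its rapidity, this includes an arbitrary permutation of the rapidities. It also includes domains of different sizes, because one can add wires that cross nothing.

\begin{theorem}\label{thm:main}
Let $C_1,\dots,C_m$ be nontrivial cuts of $\D$, and let $C'_1,\dots,C'_m$ be nontrivial cuts of $\D'$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\big(\Ht(C_1),\dots,\Ht(C_m)\big)\eqd\big(\Ht'(C'_1),\dots,\Ht'(C'_m)\big)$.
\item[(ii)] $\big(\Ht(C_k),\Ht(C_l)\big)\eqd\big(\Ht'(C'_k),\Ht'(C'_l)\big)$ for all $k,l\in[m]$.
\item[(iii)] $R_k=R'_k$ and $F_k=F'_k$ for all $k$, and $B_{kl}=B'_{kl}$ whenever $C_k$ and $C_l$ overlap.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:swap}
Take any domain and any wire $c$. Let
\[
C_-:=(\inn(c)-1,\out(c)-1),\qquad C_+:=(\inn(c),\out(c)).
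\]
The wire $c$ is between these cuts, and every other wire has the same class for both. Hence exchanging $\Ht(C_-)$ with $\Ht(C_+)$ preserves their joint distribution with the heights of all cuts for which $c$ is rising or falling.
\end{example}

We call a domain \emph{skew} if it has no chain $a\prec c\prec b$, that is, if $w$ avoids $321$. The domains of~\cite[Theorem~1.6]{Gal} are skew. For them, $R_k$ and $F_k$ are the columns and the rows of the rectangle spanned by $C_k$. The next statement therefore contains that theorem, and it shows that two-dimensional marginals are needed in every other domain.

\begin{corollary}\label{cor:skew}
If $\D$ and $\D'$ are skew, then conditions {\rm(i)--(iii)} hold as soon as $\Ht(C_k)\eqd\Ht'(C'_k)$ for all $k$. If $\D$ is not skew, then it has two pairs of cuts with the same one-dimensional marginals and different joint distributions.
\end{corollary}

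\subsection{Applications}
For skew domains, our method does not require the rapidities to be distinct, or to be matched by a global permutation.

\begin{theorem}\label{thm:repeat}
Let $\D$ and $\D'$ be skew domains whose wires are assigned indeterminates, with repetitions allowed. Let $C_k$ and $C'_k$, $k\in[m]$, be nontrivial cuts of $\D$ and $\D'$. Suppose that for all $k,l\in[m]$, including $k=l$:
\begin{itemize}
\item $C_k$ and $C_l$ overlap if and only if $C'_k$ and $C'_l$ overlap;
\item if they overlap, then $R_k\cap R_l$ and $R'_k\cap R'_l$ carry the same multiset of rapidities, and so do $F_k\cap F_l$ and $F'_k\cap F'_l$.
\end{itemize}
Then $\big(\Ht(C_k)\big)_{k\in[m]}\eqd\big(\Ht'(C'_k)\big)_{k\in[m]}$.
\end{theorem}

Thus in the homogeneous model on the square grid, the joint distribution depends only on the side lengths of the nonempty pairwise intersections of the rectangles.

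\begin{example}
Take as cuts the two rows and the left column of a $2\times2$ square. By Theorem~\ref{thm:repeat}, in the homogeneous model the top row may be moved one step to the left. No permutation of distinct rapidities produces this identity, since the two rows share two columns before the move and only one after it.
\end{example}

We next recall the conjecture of Galashin. Let $W=[n]$, $\inn=\mathrm{id}$ and $\out=w$. Fix $\alpha,\delta\in[n]$ such that the wires $\alpha$ and $\beta:=w^{-1}(\delta)$ do not cross. For sets $H,V$ of pairs, let $E$ be the event that
\[
\{(i,\pi(i))\mid i>\alpha,\ \pi(i)<\delta\}=H,\qquad
\{(i,\pi(i))\mid i<\alpha,\ \pi(i)>\delta\}=V.
\]
Conjecture~7.14 of~\cite{Gal} states that, conditionally on $E$, exchanging $z_\alpha$ and $z_\beta$ turns the probabilities of the events
\begin{equation}\label{eq:events}
\pi(\alpha)>\delta,\qquad \pi(\alpha)=\delta,\qquad \pi(\alpha)<\delta
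\end{equation}
into those of $\pi^{-1}(\delta)<\alpha$, $\pi^{-1}(\delta)=\alpha$ and $\pi^{-1}(\delta)>\alpha$, respectively.

\begin{theorem}\label{thm:counter}
Let $w=(5,6,3,1,2,4)$, $\alpha=3$, $\delta=4$, $H=\{(4,2)\}$ and $V=\emptyset$, so that $\beta=6$. Then $\PP(\pi(3)=4\mid E)$ is not symmetric in $z_3$ and $z_6$. In particular, the conjecture is false.
\end{theorem}

The conjecture is reported in~\cite{Gal} to have been verified for $n\le6$. Our example has $n=6$, so we give the computation in full. It is elementary and independent of the rest of the paper. Proposition~\ref{prop:true} gives cases in which the conjecture does hold.

\subsection{Related work}
Bufetov--Korotkikh~\cite{BK} reproved part of Galashin's theorem by means of $q$-moment formulas for skew domains. Dauvergne~\cite{Dau} obtained similar invariances for last passage percolation and polymers, including rearrangements in the spirit of Theorem~\ref{thm:repeat}. Versions for other models, for several times, and for a half-space appear in~\cite{Kor,Zha,He,Lou}. To our knowledge, none of these works treats general wiring diagrams.

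The link between $R$-matrix partition functions and motivic Segre classes of Schubert cells (Proposition~\ref{prop:flag}) is known; see Knutson--Zinn-Justin~\cite{KZJ} and also~\cite{FRW,AMSS}. Segre classes of positroid varieties are studied in~\cite{FGSX,SXZ}, and Rim\'anyi~\cite{Rim} interprets those of degeneracy loci through a stochastic six-vertex model. The idea of explaining a symmetry of the model by an isomorphism of varieties appears in~\cite[Proposition~7.5]{Gal}, in the limit where the model counts points over a finite field. What we add is the classification in Theorem~\ref{thm:main} and the changes of variables that prove it.

\subsection{Outline}
In Section~\ref{sec:rank} we express joint distributions through rank conditions on matrices. In Section~\ref{sec:trans} we construct transformations that preserve these distributions, and in Section~\ref{sec:proof} we use them to prove Theorem~\ref{thm:main}. Sections~\ref{sec:repeat} and~\ref{sec:cond} contain the proofs of Theorems~\ref{thm:repeat} and~\ref{thm:counter}.

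\section{Motivic Segre classes and rank conditions}\label{sec:rank}

\subsection{Motivic Segre classes}
Let $T$ be a complex torus and $X$ a smooth quasi-projective $T$-variety. We use the motivic Chern class of~\cite{BSY} in its equivariant form \cite{FRW}, \cite[Section~4]{AMSS}. It assigns a class $\MC_y(Z\to X)\in K_T(X)[y]$ to each equivariant morphism from a quasi-projective $T$-variety $Z$. It is uniquely determined by three properties:
\begin{itemize}
\item it is additive when $Z$ is split into a $T$-stable open subset and its complement;
\item it commutes with push-forward along proper equivariant maps of smooth varieties;
\item $\MC_y(\mathrm{id}_X)=\lambda_y(T^*X):=\sum_i y^i[\Lambda^iT^*X]$.
\end{itemize}
It also satisfies the Verdier--Riemann--Roch formula: if $\varphi:X'\to X$ is smooth and equivariant, with relative cotangent bundle $T^*_\varphi$, then
\[
\MC_y(Z\times_XX'\to X')=\lambda_y(T^*_\varphi)\cdot\varphi^*\MC_y(Z\to X).
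\]

For a $T$-stable locally closed subset $Z\subseteq X$ and a fixed point $e\in X$, the localized \emph{motivic Segre class} is
\[
\seg_e(Z):=\frac{\MC_{-q}(Z\hookrightarrow X)|_e}{\prod_\chi(1-q\chi)},
\]
where $\chi$ runs over the characters of $T^*_eX$. The properties above give the following rules.
\begin{enumerate}
\item[(S1)] $\seg_e$ is additive, and $\seg_e(X)=1$.
\item[(S2)] If $\varphi:X'\to X$ is equivariant and has surjective differential at a fixed point $e'$, then $\seg_{e'}(\varphi^{-1}(Z))=\seg_{\varphi(e')}(Z)$.
\item[(S3)] If $X_1,X_2$ are representations of $T$ and $Z\subseteq X_1$, then the class of $Z\times\{0\}\subseteq X_1\oplus X_2$ at the origin is $\seg_0(Z)\prod_\chi\frac{1-\chi}{1-q\chi}$, where $\chi$ runs over the characters of $X_2^*$.
\item[(S4)] $\seg_e$ is compatible with restriction along a homomorphism of tori.
\end{enumerate}
For (S2), apply Verdier--Riemann--Roch on the open set where $\varphi$ is smooth. Rule (S3) is push-forward along $X_1\hookrightarrow X_1\oplus X_2$, and (S4) follows from uniqueness.

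\subsection{The flag variety}
In this subsection $W=[n]$, $\inn=\mathrm{id}$ and $\out=w$. Let $\PP^w_\pi$ be the probability of $\pi$. Let $B$ and $B_-$ be the upper and lower triangular subgroups of $\GL_n(\C)$, and let $\Fl:=\GL_n(\C)/B$. The diagonal torus $T$ acts on $\Fl$, and we regard $z_a$ as its character $t\mapsto t_a^{-1}$.

Let $\dot\pi$ be the matrix with ones in the positions $(c,\pi(c))$. The opposite Schubert cell $\Omega_\pi:=B_-\dot\pi B/B$ consists of the points $gB$ such that
\begin{equation}\label{eq:cell}
\dim\ker g\big[[i],[j]\big]=\#\{c>i\mid\pi(c)\le j\}\quad\text{for all }i,j.
\end{equation}
Here $g[I,J]$ is the submatrix with rows $I$ and columns $J$. The fixed point $e_w:=\dot wB$ has a chart $x\mapsto(1+x)\dot wB$, where the matrix $x$ is supported on the pairs $(a,b)$ with $w(a)>w(b)$. The coordinate function $x_{ab}$ has character $z_a/z_b$.

We include a proof of the following known fact in order to fix the conventions.

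\begin{proposition}\label{prop:flag}
For all $w,\pi\in S_n$ we have $\PP^w_\pi=\seg_{e_w}(\Omega_\pi)$.
\end{proposition}
\begin{proof}
Put $f^w_\pi:=\seg_{e_w}(\Omega_\pi)$. The point $e_{\mathrm{id}}$ lies in the open cell $\Omega_{\mathrm{id}}$, so the claim holds for $w=\mathrm{id}$.

Suppose that $a:=w^{-1}(k)<b:=w^{-1}(k+1)$ and $\pi^{-1}(k)<\pi^{-1}(k+1)$. Let $u$ and $\sigma$ be obtained from $w$ and $\pi$ by exchanging the values $k$ and $k+1$. Put $p:=p_{ab}$. Adding the crossing of $a$ and $b$ to the diagram of $w$ gives
\begin{equation}\label{eq:rec}
\PP^u_\pi+\PP^u_\sigma=\PP^w_\pi+\PP^w_\sigma,\qquad
\PP^u_\sigma=p\,\PP^w_\pi+(1-qp)\,\PP^w_\sigma .
\end{equation}
By induction on the length, it suffices to prove the same relations for $f$.

Let $\rho$ be the $\mathbb P^1$-bundle on $\Fl$ that forgets the $k$-dimensional subspace. It maps $\Omega_\sigma$ isomorphically onto a cell $Y$, and $\rho^{-1}(Y)=\Omega_\pi\sqcup\Omega_\sigma$. Let $e:=\rho(e_w)=\rho(e_u)$. By (S1) and (S2),
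\[
f^u_\pi+f^u_\sigma=\seg_e(Y)=f^w_\pi+f^w_\sigma .
\]
Moreover, $\rho_*\MC_y(\Omega_\sigma)=\MC_y(Y)$. The cotangent character of the fiber over $e$ is $\chi:=z_a/z_b$ at $e_u$ and $\chi^{-1}$ at $e_w$. Localization on this fiber gives
\[
\seg_e(Y)=\frac{1-q\chi}{1-\chi}\,f^u_\sigma+\frac{1-q\chi^{-1}}{1-\chi^{-1}}\,f^w_\sigma
=\frac1p\,f^u_\sigma+\Big(1+q-\frac1p\Big)f^w_\sigma .
\]
Comparing the two expressions for $\seg_e(Y)$ yields the second relation in~\eqref{eq:rec}.
\end{proof}

\subsection{From domains to systems of matrices}
Fix a domain with nontrivial cuts $C_1,\dots,C_m$, and let $N_k:=W\setminus(R_k\cup F_k)$. Directly from the definitions,
\begin{equation}\label{eq:order}
\parbox{0.84\textwidth}{every wire of $R_k$ precedes every wire of $F_k$; the set $R_k$ is closed under taking predecessors; the set $F_k$ is closed under taking successors.}
\end{equation}

\begin{definition}
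A \emph{system} is a pair $(\lhd,\theta)$, where $\lhd$ is a strict partial order on $W$ satisfying~\eqref{eq:order}, and $\theta$ is a family of \emph{weights} $\theta_k(c)\in\C$ for $k\in[m]$ and $c\in N_k$. Let $X(\lhd)$ be the vector space with coordinates $x_{ab}$ of character $z_a/z_b$, one for each relation $a\lhd b$. Define an $R_k\times F_k$ matrix $M_k$ by
\begin{equation}\label{eq:chain}
M_k(a,b):=\sum_{\substack{a\lhd c_1\lhd\dots\lhd c_s\lhd b\\ s\ge0,\ c_1,\dots,c_s\in N_k}}(-1)^s\,\theta_k(c_1)\cdots\theta_k(c_s)\;x_{ac_1}x_{c_1c_2}\cdots x_{c_sb},
\end{equation}
where the term with $s=0$ is $x_{ab}$. The \emph{law} of the system is the function
\[
(h_1,\dots,h_m)\mapsto\seg_0\big\{x\in X(\lhd)\ \big|\ \dim\ker M_k(x)=h_k\text{ for all }k\big\}.
\]
We write $\sim$ between two systems that have the same law.
\end{definition}

The sets in this definition are $T$-stable because $M_k(a,b)$ has character $z_a/z_b$. The \emph{system of a domain} is $(\prec,\theta)$, where $\theta_k(c):=1$ if $c$ is below $C_k$ and $\theta_k(c):=0$ if $c$ is above $C_k$.

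\begin{proposition}\label{prop:system}
The distribution of $\big(\Ht(C_k)\big)_{k\in[m]}$ is the law of the system of the domain.
\end{proposition}
\begin{proof}
Label the wires by their entry heights. By Proposition~\ref{prop:flag} and~\eqref{eq:cell}, the probability of $(h_1,\dots,h_m)$ is $\seg_{e_w}(Z)$, where $Z$ is defined by $\dim\ker g[[i_k],[j_k]]=h_k$ for all $k$.

Let $U_-\subseteq B_-$ be the unipotent subgroup, with $T$ acting by conjugation. The map
\[
U_-\times X(\prec)\to\Fl,\qquad (u,x)\mapsto u(1+x)\dot wB,
\]
is equivariant. Its differential at $(1,0)$ is surjective, since the directions $(a,b)$ of the chart at $e_w$ come from $X(\prec)$ when $a<b$ and from $U_-$ when $a>b$. The set $Z$ is $U_-$-stable. Applying (S2) to this map and to the projection onto $X(\prec)$, we find that $\seg_{e_w}(Z)=\seg_0\{x\mid(1+x)\dot wB\in Z\}$.

Let $S$ be the set of wires below $C_k$. For $g=(1+x)\dot w$, the matrix $g[[i_k],[j_k]]$ is $(1+x)[R_k\cup S,F_k\cup S]$ up to the order of the columns. Its block $1+x[S,S]$ is invertible, and the Schur complement of this block is
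\[
x[R_k,F_k]-x[R_k,S]\,(1+x[S,S])^{-1}x[S,F_k]=M_k .
\]
Hence the two matrices have kernels of the same dimension.
\end{proof}

\begin{example}
Let $W=\{a\prec c\prec b\}$, and take the cuts $C_-$ and $C_+$ of Example~\ref{ex:swap}. The two matrices are $(x_{ab})$ and $(x_{ab}-x_{ac}x_{cb})$. Each vanishes with probability $p_{ab}$, but their joint distribution involves $z_c$. This is the example of~\cite{Gal} mentioned in the introduction.
\end{example}

\begin{remark}\label{rmk:skew}
In a skew domain, $M_k$ is simply the submatrix $x[R_k,F_k]$ of a matrix of independent variables. Together with (S2), this already proves \cite[Theorem~1.6]{Gal}.
\end{remark}

\section{Transformations of systems}\label{sec:trans}
Fix a system $(\lhd,\theta)$. We say that $c\in N_k$ is \emph{active} for $k$ if $a\lhd c\lhd b$ for some $a\in R_k$ and $b\in F_k$. If $c$ is not active for $k$, then $M_k$ does not depend on $\theta_k(c)$. Put
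\begin{align*}
I_k&:=R_k\cup\{a\in N_k\mid \theta_k(a)\ne0\text{ and $a$ has a predecessor in }R_k\},\\
O_k&:=F_k\cup\{b\in N_k\mid \theta_k(b)\ne0\text{ and $b$ has a successor in }F_k\}.
\end{align*}
If a variable $x_{ab}$ occurs in $M_k$, then $a\in I_k$ and $b\in O_k$.

\begin{lemma}[Substitution]\label{lem:sub}
Let $c\in W$, and choose a number $t(a,b)$ for each pair with $a\lhd c\lhd b$. Suppose that for every $k$, the restriction of $t$ to the pairs in $I_k\times O_k$
\begin{itemize}
\item equals a constant $\tau_k$ if $c\in N_k$;
\item depends only on $a$ if $c\in R_k$;
\item depends only on $b$ if $c\in F_k$.
\end{itemize}
Then replacing $\theta_k(c)$ by $\theta_k(c)-\tau_k$, for all $k$ with $c\in N_k$, preserves the law.
\end{lemma}
\begin{proof}
Consider the equivariant automorphism of $X(\lhd)$ given by
\[
x_{ab}\mapsto x_{ab}+t(a,b)\,x_{ac}x_{cb}\qquad(a\lhd c\lhd b),
\]
with all other coordinates unchanged. Substitute it into~\eqref{eq:chain}. A chain has at most one step $(a,b)$ with $a\lhd c\lhd b$, and it has none if it contains $c$. The substitution therefore keeps all old terms. In addition, for each chain with such a step, it adds the chain obtained by inserting $c$, with an extra factor $t(a,b)$. Only steps in $I_k\times O_k$ contribute.

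If $c\in N_k$, the chains through $c$ now carry the factor $-\theta_k(c)+\tau_k$ in place of $-\theta_k(c)$. So we obtain the matrix $M_k$ of the new system.

If $c\in R_k$, then $a\in R_k$ by~\eqref{eq:order}, so $(a,b)$ is the first step of the chain. The factor $t(a,b)$ is a number $\tau(a)$ independent of $b$. Hence the substitution adds $\tau(a)x_{ac}$ times row $c$ of $M_k$ to row $a$, for each $a\lhd c$. This does not change the rank. If $c\in F_k$, we get column operations in the same way. The claim now follows from (S2).
\end{proof}

\begin{lemma}[Reversal]\label{lem:rev}
For any wire $c$, replacing $\theta_k(c)$ by $1-\theta_k(c)$, for all $k$ with $c\in N_k$, preserves the law.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sub} with $t=1$ replaces $\theta_k(c)$ by $\theta_k(c)-1$. Now change the sign of $x_{ac}$ for all $a\lhd c$. This negates the weight of $c$ when $c\in N_k$, negates one column of $M_k$ when $c\in F_k$, and does nothing when $c\in R_k$.
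\end{proof}

\begin{lemma}[Deletion]\label{lem:del}
Let $a\lhd b$ be a covering relation such that $(a,b)\notin I_k\times O_k$ for all $k$. Then removing this relation from $\lhd$ gives a system with the same law.
\end{lemma}
\begin{proof}
Removing a covering relation leaves a partial order, and~\eqref{eq:order} still holds. The variable $x_{ab}$ occurs in no matrix $M_k$. Apply (S2) to the projection that forgets it.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
The implication (i)$\Rightarrow$(ii) is trivial. In the next two subsections we assume (iii) and prove (i). Let $(\prec,\theta)$ and $(\prec',\theta')$ be the systems of $\D$ and $\D'$. They have the same sets $R_k$, $F_k$ and $N_k$.

We will divide the wires into two kinds. The weights of a wire of the first kind agree in the two systems up to reversal, wherever they matter. The weights of a wire of the second kind can be set to zero. It will then remain to remove the relations on which the two orders disagree.

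\subsection{Linked cuts and essential wires}
\begin{lemma}\label{lem:side}
Let $c$ be below both $C_k$ and $C_l$, or above both. If $a\in R_k$ and $a'\in R_l$ are predecessors of $c$, then one of them lies in $R_k\cap R_l$. If $b\in F_k$ and $b'\in F_l$ are successors of $c$, then one of them lies in $F_k\cap F_l$.
\end{lemma}
\begin{proof}
Suppose that $c$ is below both cuts. Then $a$ and $a'$ enter at heights less than $\inn(c)\le\min(i_k,i_l)$, and the one that leaves higher is rising for both cuts. Also, $b$ and $b'$ leave at heights less than $\out(c)\le\min(j_k,j_l)$, and the one that enters higher is falling for both.

If $c$ is above both cuts, take the one of $a,a'$ that enters lower, and the one of $b,b'$ that leaves lower.
\end{proof}

\begin{definition}
For a wire $c$, let $\approx_c$ be the finest equivalence relation on $W$ such that $F_r$ lies in one class whenever $c\in R_r$, and $R_r$ lies in one class whenever $c\in F_r$. Two cuts $C_k,C_l$ with $c\in N_k\cap N_l$ are \emph{$c$-linked} if there exist
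\[
a\in R_k,\quad a'\in R_l,\quad b\in F_k,\quad b'\in F_l\qquad\text{with}\quad a\approx_ca'\ \text{ and }\ b\approx_cb'.
\]
The wire $c$ is \emph{essential} if it is between two $c$-linked cuts.
\end{definition}

Being $c$-linked depends only on the sets $R_r$ and $F_r$, so it means the same in $\D$ and in $\D'$. The next lemma shows that this is also true of being essential.

\begin{lemma}\label{lem:link}
Let $C_k$ and $C_l$ be $c$-linked. Then $c\in B_{kl}$ if and only if $c\in B'_{kl}$. In this case $c$ is active for both $k$ and $l$ in $(\prec,\theta)$.
\end{lemma}
\begin{proof}
Choose $a,a',b,b'$ as in the definition. If $a\ne a'$, then each of $a,a'$ lies in one of the sets that generate $\approx_c$, and so is comparable with $c$. Neither is a successor of $c$, by~\eqref{eq:order} and the fact that $c\notin R_k\cup R_l$. The same argument applies to $b$ and $b'$. Thus, in both domains,
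\begin{equation}\label{eq:link}
\parbox{0.8\textwidth}{if $a\neq a'$, then both are predecessors of $c$;\\ if $b\neq b'$, then both are successors of $c$.}
\end{equation}

If the cuts overlap, the first claim is part of (iii). Otherwise $R_k\cap R_l=\emptyset$ or $F_k\cap F_l=\emptyset$. Then $a\neq a'$ or $b\ne b'$, respectively. By~\eqref{eq:link} and Lemma~\ref{lem:side}, the wire $c$ cannot be on the same side of the two cuts in either domain. So it lies in both $B_{kl}$ and $B'_{kl}$.

For the second claim, let $c$ be below $C_k$ and above $C_l$. If $a=a'$, then $\inn(a)\le i_l<\inn(c)$ and $\out(a)>j_k\ge\out(c)$, so $a\prec c$. Likewise, $b=b'$ implies $c\prec b$. Together with~\eqref{eq:link}, this gives $a\prec c\prec b$ and $a'\prec c\prec b'$ in all cases.
\end{proof}

\begin{lemma}\label{lem:ess}
Let $c$ be essential. After possibly replacing all the weights $\theta'_r(c)$ by $1-\theta'_r(c)$, we have $\theta'_r(c)=\theta_r(c)$ for every $r$ such that $c$ is active for $r$ in $(\prec,\theta)$.
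\end{lemma}
\begin{proof}
Choose $c$-linked cuts $C_k,C_l$ with $c\in B_{kl}$. By Lemma~\ref{lem:link}, $c\in B'_{kl}$. So we can arrange that $\theta'_k(c)=\theta_k(c)$ and $\theta'_l(c)=\theta_l(c)$.

Let $c$ be active for $r$. Since $\theta_k(c)\neq\theta_l(c)$, we may assume that $\theta_r(c)=\theta_k(c)$. By Lemma~\ref{lem:link}, $c$ is also active for $k$. Hence $C_r$ and $C_k$ overlap, by Lemma~\ref{lem:side}. Condition (iii) gives $c\notin B'_{kr}$, and therefore $\theta'_r(c)=\theta'_k(c)=\theta_r(c)$.
\end{proof}

Let $\bar\theta$ and $\bar\theta'$ be obtained from $\theta$ and $\theta'$ by setting all weights of inessential wires to zero.

\begin{lemma}\label{lem:iness}
We have $(\prec,\theta)\sim(\prec,\bar\theta)$.
\end{lemma}
\begin{proof}
Suppose that the weights of some inessential wires have already been set to zero, and let $c$ be another inessential wire. We show that its weights can be set to zero too.

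For a wire $a$, let $a^*$ be the wire that leaves highest among $a$ and its predecessors. For a wire $b$, let $b_*$ be the wire that enters highest among $b$ and its successors. We claim that in the current system
\begin{equation}\label{eq:star}
a\in I_k\ \Rightarrow\ a^*\in R_k,\qquad\quad b\in O_k\ \Rightarrow\ b_*\in F_k .
\end{equation}
This follows from~\eqref{eq:order} if $a\in R_k$. Otherwise $a$ has nonzero weight, so it is below $C_k$, and it has a predecessor $a'\in R_k$. Then $\inn(a^*)\le\inn(a)\le i_k$ and $\out(a^*)\ge\out(a')>j_k$, so $a^*\in R_k$. Similarly, if $b$ is below $C_k$ and has a successor $b'\in F_k$, then $\out(b_*)\le \out(b)\le j_k$ and $\inn(b_*)\ge\inn(b')>i_k$. This proves~\eqref{eq:star}.

For $a\prec c\prec b$, set $t(a,b):=1$ if there is an index $r$ such that
\begin{center}
$c$ is below $C_r$, \ the $\approx_c$-class of $a^*$ meets $R_r$, \ and the $\approx_c$-class of $b_*$ meets $F_r$.
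\end{center}
Otherwise set $t(a,b):=0$. Let $(a,b)\in I_k\times O_k$, so that $a^*\in R_k$ and $b_*\in F_k$. There are four cases.
\begin{itemize}
\item If $c$ is below $C_k$, then $t(a,b)=1$, as we can take $r=k$.
\item If $c$ is above $C_k$, then $t(a,b)=0$. Otherwise $C_k$ and $C_r$ would be $c$-linked with $c$ between them, and $c$ would be essential.
\item If $c\in R_k$, then $F_k$ lies in one class, so $t(a,b)$ does not depend on $b\in O_k$.
\item If $c\in F_k$, then $R_k$ lies in one class, so $t(a,b)$ does not depend on $a\in I_k$.
\end{itemize}
Thus Lemma~\ref{lem:sub} applies with $\tau_k=\theta_k(c)$.
\end{proof}

\subsection{Finishing the proof of (iii)$\Rightarrow$(i)}
Let $\prec_0$ be the intersection of the orders $\prec$ and $\prec'$. It is a partial order satisfying~\eqref{eq:order}. For any suborder $\lhd$ of $\prec$ that contains $\prec_0$, a wire that is active with respect to $\lhd$ is also active with respect to $\prec$. Lemmas~\ref{lem:ess} and~\ref{lem:rev} therefore give
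\begin{equation}\label{eq:same}
(\lhd,\bar\theta)\sim(\lhd,\bar\theta').
\end{equation}

\begin{lemma}\label{lem:common}
We have $(\prec,\bar\theta')\sim(\prec_0,\bar\theta')$.
\end{lemma}
\begin{proof}
Let $\lhd$ be a suborder of $\prec$ that strictly contains $\prec_0$. It has a covering relation $a\lhd b$ that does not belong to $\prec'$, since otherwise $\lhd$ would be contained in $\prec'$ by transitivity. It suffices to show that this relation can be removed from $(\lhd,\bar\theta')$. As $a\not\prec'b$, we have $\inn'(a)>\inn'(b)$ or $\out'(a)<\out'(b)$.

Suppose that $\inn'(a)>\inn'(b)$. If $b$ is essential, reverse its weights. In the resulting system, $a$ has nonzero weight only if it is below $C'_k$, and $b$ has nonzero weight only if it is above $C'_k$. So $a\in I_k$ implies $\inn'(a)\le i'_k$, and $b\in O_k$ implies $\inn'(b)>i'_k$. These inequalities cannot both hold. By Lemma~\ref{lem:del} we can remove the relation, and then we undo the reversal.

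Suppose that $\out'(a)<\out'(b)$. This time reverse the weights of $a$ if it is essential. Then $a\in I_k$ implies $\out'(a)>j'_k$, and $b\in O_k$ implies $\out'(b)\le j'_k$. We conclude in the same way.
\end{proof}

Combining Lemma~\ref{lem:iness}, equation~\eqref{eq:same} and Lemma~\ref{lem:common}, we get
\[
(\prec,\theta)\sim(\prec,\bar\theta)\sim(\prec,\bar\theta')\sim(\prec_0,\bar\theta').
\]
Exchanging the two domains gives $(\prec',\theta')\sim(\prec_0,\bar\theta)$. The two systems on $\prec_0$ have the same law by~\eqref{eq:same}. Now (i) follows from Proposition~\ref{prop:system}.

\subsection{Proof of (ii)$\Rightarrow$(iii)}
Consider a single cut $C_k$. After reversing the wires below it, we have $M_k=x[R_k,F_k]$. So $\Ht(C_k)\le|F_k|$, and by (S3),
\[
\PP\big(\Ht(C_k)=|F_k|\big)=\prod_{a\in R_k,\ b\in F_k}p_{ab}.
\]
This is the probability of the largest value that $\Ht(C_k)$ attains. Its denominator determines $R_k\times F_k$, and hence both $R_k$ and $F_k$. Thus (ii) with $k=l$ gives $R_k=R'_k$ and $F_k=F'_k$. The rest of (iii) follows from the next lemma.

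\begin{lemma}
Let $C_k$ and $C_l$ overlap, and let $c\in N_k\cap N_l$. The distribution of the pair $(\Ht(C_k),\Ht(C_l))$ depends on $z_c$ if and only if $c\in B_{kl}$.
\end{lemma}
\begin{proof}
Suppose that $c\notin B_{kl}$. After a reversal, $\theta_k(c)=\theta_l(c)=0$. Then no variable involving $c$ occurs in $M_k$ or $M_l$, and the law does not depend on $z_c$ by (S2) and (S4).

Now let $c$ be above $C_k$ and below $C_l$, so that $i_k<i_l$ and $j_k<j_l$. Give each wire a type $(s,t)\in\{0,1,2\}^2$. Here $s$ counts how many of $i_k,i_l$ are less than its entry height, and $t$ counts how many of $j_k,j_l$ are less than its exit height. The wires of types $(0,2)$, $(1,1)$ and $(2,0)$ form the sets
\[
R:=R_k\cap R_l,\qquad B:=B_{kl},\qquad F:=F_k\cap F_l,
\]
all of which are nonempty.

By the implication (iii)$\Rightarrow$(i), we may change the domain as long as we keep all types. Sort the entry heights lexicographically by $(s,t)$ and the exit heights by $(t,s)$. In both cases, break ties by one fixed order in which $c$ comes first. Then $a\prec b$ if and only if $s(a)<s(b)$ and $t(a)>t(b)$, so all chains of three wires lie in $R\times B\times F$. Hence $M_k=x[R_k,F_k]$, while $M_l$ is obtained from $x[R_l,F_l]$ by subtracting $x[R,B]\,x[B,F]$ from the block $R\times F$. By (S2) and (S3),
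\begin{equation}\label{eq:psi}
\PP\big(\Ht(C_k)=|F_k|,\ \Ht(C_l)=|F_l|\big)=\Psi\prod_{(a,b)\in(R_k\times F_k)\cup(R_l\times F_l)}p_{ab},
\end{equation}
where $\Psi:=\seg_0\{x[R,B]\,x[B,F]=0\}$. It remains to show that $\Psi$ depends on $z_c$.

To compute $\Psi$, apply~\eqref{eq:psi} to the domain with wires $R\sqcup B\sqcup F$ only. Draw it as three rectangles: first $R$ crosses $B$, then $R$ crosses $F$, and then $B$ crosses $F$. Call a color \emph{low} if it starts on $R$, and \emph{high} if it starts on $F$. The height of $C_l$ is maximal exactly when all high colors go straight through the second rectangle. This has probability $\prod_{R\times F}p_{ab}$, whatever happened in the first rectangle. The height of $C_k$ is maximal exactly when no low color leaves on a wire of $F$. So $\Psi$ is the conditional probability of the second event given the first.

Let $z_d\to\infty$ for all $d\in B\setminus\{c\}$. Then $p_{ad}\to1$ for $a\in R$, and the other parameters stay finite. The colors of these wires $d$ now go straight through the first rectangle. So $c$ is the only wire of $B$ that can pick up a low color, and it does so with probability $1-\prod_{a\in R}p_{ac}$. In the third rectangle, $c$ is the last wire that each wire of $F$ crosses. A low color stays on $c$ with probability $\prod_{b\in F}p_{cb}$, and otherwise it leaves on a wire of $F$. Therefore
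\[
\Psi\to1-\Big(1-\prod_{a\in R}p_{ac}\Big)\Big(1-\prod_{b\in F}p_{cb}\Big).
\]
The limit has a pole at $z_c=qz_a$ for $a\in R$, so $\Psi$ depends on $z_c$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:skew}]
By Theorem~\ref{thm:main} with $m=1$, equality of the marginals means that $R_k=R'_k$ and $F_k=F'_k$. A wire $c$ between two overlapping cuts lies in a chain $a\prec c\prec b$, where $a\in R_k\cap R_l$ and $b\in F_k\cap F_l$. So in skew domains the sets $B_{kl}$ and $B'_{kl}$ in (iii) are empty.

Conversely, let $a\prec c\prec b$ in $\D$, and take $C_\pm$ as in Example~\ref{ex:swap}. These cuts are nontrivial, they have the same rising and falling wires, and $c$ is between them. Hence the pairs $(C_-,C_+)$ and $(C_-,C_-)$ have the same marginals, but they violate (iii).
\end{proof}

\section{Repeated rapidities}\label{sec:repeat}
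In this section we prove Theorem~\ref{thm:repeat}. By (S4), Proposition~\ref{prop:system} remains valid when rapidities coincide. By Remark~\ref{rmk:skew} and (S2), it suffices to identify the two families of matrices $x[R_k,F_k]$ and $x[R'_k,F'_k]$ by a bijection of variables that preserves characters.

In a skew domain, the wires that have a successor are pairwise incomparable, so $\inn$ and $\out$ order them in the same way. Each $R_k$ is an interval in this order. Similarly, each $F_k$ is an interval among the wires that have a predecessor.

Call two cuts \emph{nested} if $R_k\subseteq R_l$ and $F_k\supseteq F_l$, or vice versa. If two cuts are not nested, then $i_l-i_k$ and $j_l-j_k$ have the same sign. In this case one cut is \emph{to the right} of the other, in the sense that both endpoints of both of its intervals are weakly larger. For overlapping cuts, the inclusions between the intervals are determined by the sizes of the intersections, and so they are the same in the two domains.

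Let $G$ be the graph on $[m]$ whose edges are the overlapping pairs. It is the same for both domains.

\begin{lemma}\label{lem:conn}
If $S\subseteq[m]$ induces a connected subgraph of $G$, then $\bigcap_{k\in S}R_k$ and $\bigcap_{k\in S}R'_k$ carry the same multiset of rapidities. The same holds for the falling wires.
\end{lemma}
\begin{proof}
We treat the rising wires; the other case is identical. By symmetry, it suffices to show that the first multiset is contained in the second, and we may assume that it is nonempty. An intersection of intervals equals the intersection of two of them, say $R'_k\cap R'_l$. Replace $S$ by a shortest path $k_0,\dots,k_s$ from $k$ to $l$ inside $S$. This keeps the second intersection and can only enlarge the first. We prove by induction on $s$ that the two multisets are equal for every induced path whose intervals $R_{k_t}$ have a common wire.

For $s\le1$ this is the hypothesis, so let $s\ge2$. If $R_{k_0}\supseteq R_{k_1}$ or $R_{k_s}\supseteq R_{k_{s-1}}$, we delete that end of the path and use induction. Otherwise, no two consecutive cuts are nested. Indeed, suppose that $u,v$ are consecutive, with $R_u\supseteq R_v$ and $F_u\subseteq F_v$. Then $u$ is not an end, so it has a second neighbor $v'$. The interval $F_{v'}$ meets $F_u\subseteq F_v$, and $R_{v'}$ meets $R_v$. Thus $v$ and $v'$ are adjacent, which is a contradiction.

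The two neighbors of $k_t$ cannot both be to the right of it, in either domain. If they were, both would contain the right endpoints of its two intervals, and they would overlap. For the same reason they cannot both be to its left. So in each domain the intervals move monotonically along the path.

Write $\nu(A)$ for the number of wires in $A$ with a given rapidity. Monotonicity gives
\[
\nu\Big(\bigcap_{t=0}^sR_{k_t}\Big)=\max\Big(0,\ \nu(R_{k_0})-\sum_{t=0}^{s-1}\nu(R_{k_t}\setminus R_{k_{t+1}})\Big),
\]
and the same formula holds in $\D'$. The right-hand sides agree by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repeat}]
A \emph{rising piece} is a pair $(a,S)$, where $a$ is a wire and $S$ is a connected component of the subgraph of $G$ induced on $\{k\mid a\in R_k\}$. Define \emph{falling pieces} in the same way. Let $S$ be connected, and let $\partial S$ be the set of its neighbors outside $S$. By inclusion--exclusion, the number of rising pieces with component $S$ and a given rapidity is
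\[
\sum_{J\subseteq\partial S}(-1)^{|J|}\,\nu\Big(\bigcap_{k\in S\cup J}R_k\Big).
\]
Each set $S\cup J$ is connected. So by Lemma~\ref{lem:conn}, there is a bijection between the rising pieces of $\D$ and those of $\D'$ that preserves components and rapidities. The same is true for falling pieces.

The indices $k$ for which $x_{ab}$ is an entry of $M_k$ form a clique in $G$. If this clique is nonempty, it lies in one rising piece of $a$ and in one falling piece of $b$. Hence the variables that occur correspond bijectively to the pairs of pieces $(a,S)$, $(b,S')$ with $S\cap S'\neq\emptyset$. The rows and columns of $M_k$ are indexed by the pieces whose component contains $k$. The bijections of pieces thus identify the two families of matrices, and they preserve characters.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} may be specialized to arbitrary values of the rapidities. We do not know whether two-dimensional marginals still determine the joint distribution when rapidities are repeated and the domain is not skew.
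\end{remark}

\section{Conditional shift-invariance}\label{sec:cond}

\subsection{A counterexample}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Set $q=0$ and $z_4=z_5=1/\varepsilon$. At the crossing of $a\prec b$, the two paths now exchange wires with probability $z_a/z_b$ if the smaller color is on $a$. We call this an \emph{optional} exchange. If the larger color is on $a$, the exchange is \emph{forced}.

Order the crossings as follows. Wire $4$ crosses $3,2,1$. Then wire $5$ crosses $3,2,1$. Then wire $3$ crosses $2,1$, and finally wire $6$ crosses $2,1$. The wires $4,5,3,6$ leave at heights $1,2,3,4$, respectively. So the event $E$ says that
\begin{itemize}
\item wire $5$ leaves with color $4$;
\item wires $4$ and $3$ leave with colors at most $3$;
\item the colors $1$ and $2$ leave on two of the wires $4,3,6$.
\end{itemize}

On $E$, each of the wires $4$ and $5$ must give up its own color, which requires an optional exchange of weight $O(\varepsilon)$. Thus $\PP(E)=O(\varepsilon^2)$, and the coefficient of $\varepsilon^2$ comes from configurations with exactly one optional exchange on each of these two wires.

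If wire $4$ makes its exchange with wire $3$, $2$ or $1$, then the wires $(3,2,1)$ carry the colors $(4,2,1)$, $(3,4,1)$ or $(3,2,4)$, respectively. Wire $5$ can then leave with color $4$ in one, two or three ways. These six cases are listed below. The last two columns are conditional probabilities for the remaining four crossings, where $u:=z_2/z_3$, $v:=z_1/z_3$ and $v':=z_1/z_6$.
\[
\begin{array}{c|c|c|c|c}
\text{color on }4&\text{colors on }(3,2,1)&\text{weight}/\varepsilon^2&E&E\text{ and }\pi(3)=4\\ \hline
3&(5,2,1)&z_3^2&uv'&0\\
2&(5,3,1)&z_2z_3&v+u(1-v)v'&uvv'\\
2&(3,5,1)&z_2^2&v&0\\
1&(5,2,3)&z_1z_3&uv'&0\\
1&(3,5,2)&z_1z_2&v&0\\
1&(3,2,5)&z_1^2&0&0
\end{array}
\]
To check these columns, note that a color on wire $2$ cannot leave on the next wire to cross it if wire $1$ carries a larger color. In the second row, for example, wire $3$ leaves with color $1$ with probability $v$, and then $E$ holds. It leaves with color $3$ with probability $u(1-v)$, and then $E$ requires wire $6$ to pick up color $1$, which has probability $v'$. For $\pi(3)=4$, wire $3$ must make both exchanges, and wire $6$ must then pick up color $3$ from wire $1$.

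Summing over the rows gives
\begin{align*}
\PP(E)&=\varepsilon^2\,\frac{z_1z_2\big((z_1+z_2+z_3)(z_3+z_6)-z_1z_2\big)}{z_3z_6}+O(\varepsilon^3),\\
\PP(E,\ \pi(3)=4)&=\varepsilon^2\,\frac{z_1^2z_2^2}{z_3z_6}+O(\varepsilon^3).
\end{align*}
Therefore
\[
\lim_{\varepsilon\to0}\PP(\pi(3)=4\mid E)=\frac{z_1z_2}{(z_1+z_2+z_3)(z_3+z_6)-z_1z_2},
\]
which is not symmetric in $z_3$ and $z_6$.
\end{proof}

\subsection{Cases where the conjecture holds}
In the counterexample, wire $\alpha$ is falling for some of the nontrivial cuts that define $E$ and rising for others. Exchanging $z_\alpha$ with $z_\beta$ respects the first role but not the second. Theorem~\ref{thm:main} gives the conjectured identities when this conflict is absent.

\begin{proposition}\label{prop:true}
Suppose that $\alpha=\beta$, or that $\alpha<\beta$ and neither of these two wires has a successor. Then $\PP(E)$ is symmetric in $z_\alpha$ and $z_\beta$, and the conjectured identities for the events~\eqref{eq:events} hold.
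\end{proposition}
\begin{proof}
The event $E$ is determined by the heights of the cuts $(i,j)$ of two kinds: those with $i\ge\alpha$, $j<\delta$, and those with $i<\alpha$, $j\ge\delta$. Add to them the cuts $C_-:=(\alpha-1,\delta-1)$ and $C_+:=(\alpha,\delta)$. Let $\xi$, $\eta$ and $\zeta$ be the indicators of $\pi(\alpha)<\delta$, $\pi^{-1}(\delta)>\alpha$ and $\pi(\alpha)=\delta$. With $h:=\Ht(\alpha,\delta-1)$, we have
\[
\Ht(C_-)=h+\xi,\qquad \Ht(C_+)=h+\eta,\qquad \Ht(\alpha-1,\delta)=h+\xi+\eta+\zeta .
\]
Both $h$ and $\xi+\eta+\zeta$ are constant on $E$. So it suffices to show that exchanging the wires $\alpha,\beta$, together with the cuts $C_-,C_+$, preserves the joint distribution of all these heights. Trivial cuts may be ignored. (If one of $C_\pm$ is trivial, so is the other, and their heights are equal.)

For $\alpha=\beta$ this is Example~\ref{ex:swap}. Let $\alpha<\beta$, so that $w(\alpha)<\delta$. Both wires are falling for the cuts of the second kind. Neither is rising for a nontrivial cut, since neither has a successor. Hence $\alpha$ is below, and $\beta$ is above, every nontrivial cut of the first kind. Finally, $\alpha$ is falling for $C_-$ and below $C_+$, while $\beta$ is above $C_-$ and falling for $C_+$. Every other wire has the same class for $C_-$ and for $C_+$.

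It follows that the exchange preserves the sets of rising and falling wires. Neither $\alpha$ nor $\beta$ is between two of our cuts, so it preserves the sets $B_{kl}$ as well. Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
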